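# Temperature and field dependence of the spin–spin relaxation time in the spin-½ isotropic $XY$ chain

Claude

*Autonomous unpublished manuscript*

The spin-½ isotropic $XY$ chain is equivalent to free fermions [1], but its transverse spin components carry a Jordan–Wigner string, and their dynamics is a many-particle problem. The time integral of the $xx$ autocorrelation function governs nuclear relaxation, for example the spin–spin relaxation time $T_2$ in PrCl$_3$ [2]. Derzhko, Krokhmalskii and Stolze [3] computed this integral numerically in zero field and described $T_2$ as growing with temperature up to a plateau.

Much is known about the integrand: its Gaussian form at infinite temperature [4], high-temperature expansions at fixed time [5,6], determinant representations [6–8], and its long-time decay at fixed temperature [9,10]. The integral, however, requires control in time and temperature simultaneously. Its low-temperature form has been predicted by Luttinger-liquid theory [11]. The simulations of Ref. [12] support that prediction and also indicate a non-monotonic temperature dependence. For the gapped Ising chain, Steinberg *et al* [13] argued from a formal expansion that relaxation proceeds by turning $M$ quasiparticles into $M-1$. They evaluated $M=2,3$ without bounding the remainder.

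Below we determine the relaxation rate of the $XY$ chain rigorously in three regimes. We show that its high-temperature series converges on an explicit range and that $T_2$ overshoots its plateau by an amount whose leading term we compute. We prove the Luttinger-liquid law for every field below saturation. Above saturation we obtain the rate for every $M$, with an exponentially small relative error.

The Hamiltonian is
$$H=\Omega\sum_{n=1}^N s_n^z+J\sum_{n=1}^{N-1}(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y),$$
and for a bulk site $j$ and $N\to\infty$ we study
$$\frac1{T_2}\propto\mathcal R=\int_{-\infty}^{\infty}dt\,\langle s_j^x(t)s_j^x\rangle .$$
The signs of $J$ and $\Omega$ are irrelevant, so we take $J=-1$ and $\Omega\ge0$. We write $\beta=1/k_BT$, $\varepsilon(k)=\Omega-\cos k$ and $\int_k=\int_{-\pi}^{\pi}dk/2\pi$. Our results are the following.

**(A)** *$\mathcal R$ is finite and real analytic for $\beta\ge0$. Its Taylor series at $\beta=0$ converges for $|\beta|<\pi/(\Omega+\max(\Omega,1))$. For $\Omega=0$,*
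$$\mathcal R=\frac{\sqrt\pi}{2}\left(1-a_0\beta^2+O(\beta^4)\right),\qquad a_0=\frac1{16}-\frac1{32}\sum_{m\ge0}\frac{(2m)!\,(2m+2)!}{4^m\,m!\,(m+1)!^3\,(m+2)!}=0.01779\ldots\tag{1}$$

**(B)** *For $0\le\Omega<1$ and $\beta\to\infty$,*
$$\mathcal R\sim A\beta^{1/2},\qquad A=2^{-4/3}e^{6\zeta'(-1)}\frac{\Gamma(1/4)}{\Gamma(3/4)}=0.4351\ldots\tag{2}$$

**(C)** *Suppose that $\Omega>1$ is not an odd integer. Let $\Delta=\Omega-1$, and let $M$ be the least integer with $2M-1>\Omega$. For momenta $k_1,\dots,k_M$ and $q_1,\dots,q_{M-1}$ put*
$$\omega=\sum_i\varepsilon(k_i)-\sum_l\varepsilon(q_l),\qquad \mathcal F=\frac{\prod_{i<l}\sin^2\frac{k_i-k_l}2\,\prod_{i<l}\sin^2\frac{q_i-q_l}2}{\prod_{i,l}\sin^2\frac{k_i-q_l}2}.$$
*Then for some $c>0$, as $\beta\to\infty$,*
$$\mathcal R=\frac{\pi\left(1+O(e^{-c\beta})\right)}{M!\,(M-1)!}\int_{k,q}e^{-\beta\sum_i\varepsilon(k_i)}\,\mathcal F\,\delta(\omega)\ \sim\ A_M\,\beta^{-M^2/2}e^{-M\beta\Delta},\tag{3}$$
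$$A_M=\frac{\pi\prod_{l=1}^{M-2}l!}{(2\pi)^{M/2}\,2^{M(M-1)}}\int_q\frac{\prod_{i<l}\sin^2\frac{q_i-q_l}2}{\prod_l\sin^{2M}\frac{q_l}2}\;\delta\Big(\Delta-\sum_l(1-\cos q_l)\Big)>0 .$$

The activation energy $M\Delta$ thus jumps at $\Omega=3,5,7,\dots$ For $1<\Omega<3$ one has $A_2=[2\pi\Delta^2\sqrt{\Delta(2-\Delta)}]^{-1}$.

We begin with two determinant formulas. Label the sites by $x$, with $j$ at $x=0$, and identify the site vector $e_x$ with $z^x$, $z=e^{ik}$. Functions of $z$ act by multiplication, $f_x$ denotes a Laurent coefficient, and kernels refer to $\int_k$. Let $\Pi$ project onto $x\ge0$, and put $\Pi'=1-\Pi$, $p=\Pi-\Pi'$. On the one-particle level, conjugation by the string is conjugation by $p$. For $a+b=\beta$ define
$$F(a,b)=\frac{{\rm Tr}\,(e^{-aH}s_j^-e^{-bH}s_j^+)}{{\rm Tr}\,e^{-\beta H}},\quad u=e^{-a\varepsilon},\quad v=e^{-b\varepsilon},\quad n=\frac1{1+e^{\beta\varepsilon}},\quad \theta=\tanh\frac{\beta\varepsilon}2 .$$
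The free-fermion trace formula gives $\det(1+upvp)\langle e_0,pvp(1+upvp)^{-1}e_0\rangle$ for the numerator and $\det(1+uv)$ for the denominator. Hence
$$F=\tfrac12\det(Lp)\,\langle e_0,vL^{-1}(1+\theta)e_0\rangle,\qquad L=\theta-(1+\theta)\Pi'+(1-\theta)v^{-1}\Pi v .\tag{4}$$
For $G(t)=\langle s_j^+(t)s_j^-\rangle=F(it,\beta-it)$ the same expression rearranges to
$$G=D\alpha,\qquad D=\det(1+nV),\qquad \alpha=\langle e_0,(1+nV)^{-1}ne^{it\varepsilon}e_0\rangle,\tag{5}$$
where $V=p_tp-1$ and a subscript $t$ means $X_t=e^{it\varepsilon}Xe^{-it\varepsilon}$.

Each right-hand side is a difference of two Fredholm determinants whose operators differ by rank one, so no invertibility is needed. The limit $N\to\infty$ is legitimate because the commutators $[p,u]$ and $[p,v]$ converge in trace norm, while the other factors converge strongly together with their adjoints. Both formulas extend to complex $\beta$ as long as $n$ has no pole on the unit circle.

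For real $\beta$ one has $F=\int e^{-b\omega}d\mu(\omega)$ with a positive measure $\mu$. The time integrals of $G$, of $\langle s_j^-(t)s_j^+\rangle$ and of $g(t)=F(\frac\beta2-it,\frac\beta2+it)$, when absolutely convergent, all equal $2\pi$ times the density of $\mu$ at zero. Therefore
$$\mathcal R=\tfrac12\int G\,dt=\tfrac12\int\langle s_j^-(t)s_j^+\rangle\,dt=\tfrac12\int g\,dt .\tag{6}$$

To prove (A) we first bound $G$ for complex $\beta$ and any real $\Omega$. Write $V=W-2Q$, where $W=(V-V^*)/2$ and $Q=VV^*/4=(\Pi_t-\Pi)^2$. Then $0\le Q\le1$ and $W^*W=4(Q-Q^2)$. For smooth $h(k)$ the commutators of $h$ with $V$ and $V^*$ are bounded in trace norm uniformly in $t$. Also $2\,{\rm Tr}\,hW={\rm Tr}\,[p,h](p_t-p)=O(1)$. The kernel of $\Pi_t-\Pi$ and Fejér's integral give
$${\rm Tr}\,hQ=\int_{k,k'}h(k)\frac{\sin^2\frac t2(\varepsilon(k)-\varepsilon(k'))}{\sin^2\frac12(k-k')}=|t|\int_kh\,|\sin k|+o(t).\tag{7}$$

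Next, ${\rm Tr}(Q-Q^2)=2\sum_{x\ge0>y}|\Pi_t(x,y)|^2$. In terms of Bessel functions of argument $t$,
$$|\Pi_t(x,y)|=\frac{|t|\,|J_xJ_{y+1}-J_{x+1}J_y|}{2|x-y|}.$$
For $x-y\le|t|/2$ all four Bessel functions are $O(|t|^{-1/2})$, and these pairs contribute $O(\log|t|)$. The other pairs contribute $O(1)$ because $\sum J_x^2=1$. Thus ${\rm Tr}(Q-Q^2)=O(\log|t|)$.

For either of the two determinants in (5), the squared modulus is $\det(1+Y)$, where $Y\ge-1$ is self-adjoint and uniformly bounded. Up to a term of bounded trace norm,
$$Y=(|\theta|^2-1)Q+(n-\bar n)W .$$
The preceding estimates give ${\rm Tr}f(Y)={\rm Tr}\,[f(|\theta|^2-1)Q]+o(t)$ for every polynomial $f$ with $f(0)=0$. Indeed, products of two or more factors that contain $W$ have trace $O(\sqrt{|t|\log|t|})$. Choose such polynomials decreasing to $\log(1+y)$ on a fixed interval containing the spectra. By (7),
$$\limsup_{|t|\to\infty}\frac{\log|G(t)|}{|t|}\le\frac1\pi\int_{\Omega-1}^{\Omega+1}\log\Big|\tanh\frac{\beta\varepsilon}2\Big|\,d\varepsilon .\tag{8}$$
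If the right-hand side is negative at some $\beta$, a single polynomial gives exponential decay uniformly in a complex neighbourhood of that $\beta$.

The right-hand side of (8) is negative for real $\beta$. It is also negative in the disc of (A). To see this, use $|\tanh\xi|\le\tan|\xi|$ for $|\xi|<\pi/2$, and note that $\log\tan$ is increasing and odd about $\pi/4$. Its integral over a subinterval of $(0,\pi/2)$ with midpoint below $\pi/4$ is therefore negative. For $\Omega\le1$ apply this to the two parts $\varepsilon\gtrless0$ separately, and for $\Omega>1$ to the whole interval. The function $\langle s_j^-(t)s_j^+\rangle$ is $G$ with $\Omega$ reversed, so it obeys the same bound. This proves analyticity and allows us to integrate the $\beta$-expansion term by term.

The coefficients follow from an extension to arbitrary field of the formula of McCoy, Perk and Shrock [7]. Write $v=e^{-b\Omega}v_+v_-$ with $v_\pm=\exp(bz^{\pm1}/2)$, and let $L_0$ be $L$ at $\theta=0$. Substitution shows that
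$$L_0^{-1}=v_+^{-1}\Pi v_+-v_-^{-1}\Pi'v_-,\qquad \Pi vL_0^{-1}=e^{-b\Omega}v_+\Pi v_- ,$$
and that $L=(1+\theta B)L_0$ with $B=v_+^{-1}\Pi v_+-v_-^{-1}\Pi v_-$. Moreover $(1+\theta)e_0=(1+\theta B)e_0+\theta v_-^{-1}e_0$. So (4) equals its value at $\theta=0$ times $\det[1+\theta(B+v_-^{-1}e_0e_0^*v_-)]$. The value at $\theta=0$ is $\frac12e^{-b\Omega+b^2/4}$ [4]. Conjugating by multiplication operators, we obtain
$$F=\tfrac12e^{-b\Omega+b^2/4}\det(1+\theta\mathcal S),\qquad \mathcal S(k,k')=\frac{\sin\frac12[k-k'+b(\sin k-\sin k')]}{\sin\frac12(k-k')}.\tag{9}$$

Take $\Omega=0$. The determinant is $1+\frac\beta2\tau_1+\frac{\beta^2}8(\tau_1^2-\tau_2)+O(\beta^3)$, where $\tau_1={\rm Tr}\,\varepsilon\mathcal S=-b/2$ and $\tau_2={\rm Tr}(\varepsilon\mathcal S)^2$. We have $\tau_2(0)=\tau_2'(0)=0$ and
$$\tau_2''(b)=\int_{k,k'}\cos k\cos k'\,[1+\cos(k+k')]\cos[k-k'+b(\sin k-\sin k')]=\frac{J_1(b)^2}{b^2}.$$
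Put $b=it$ and average with the weight $e^{-t^2/4}$, for which $\overline{t^{2m}}=(2m)!/m!$. Then $\overline{\tau_1^2}=-\frac12$, and the power series of $J_1^2$ shows that $-4\overline{\tau_2}$ is the sum in (1).

Odd powers of $\beta$ are absent, because $H$ and $-H$ are related by a rotation that fixes $s_j^x$. The sum in (1) begins $1+\frac14$, and the ratio of consecutive terms is $(2m+1)(2m+3)/[(m+2)^2(m+3)]<\frac12$. It is therefore below $\frac32$, and $a_0>1/64$. This completes the proof of (A).

For (B) we need a representation suited to low temperatures. It is a time-dependent version of the Borodin–Okounkov identity [14], and a closely related series was obtained from the quantum transfer matrix in Ref. [6]. We derive it directly from (4). From now on $C$ and $c$ are positive constants independent of $t$ and of $\beta\ge1$.

Let $\Omega=\cos k_F$ and $\nu=\sin k_F>0$. Fix a small $\delta>0$, so that $\theta/\varepsilon$ is analytic and nonzero for $|\log|z||\le4\delta/\beta$. On the circle $|z|=e^{\delta/\beta}$ the function
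$$\vartheta=\frac\theta z=-\frac{\theta}{2\varepsilon}\Big(1-\frac{e^{ik_F}}z\Big)\Big(1-\frac{e^{-ik_F}}z\Big)$$
has winding number zero. Write $\log\vartheta=\sum c_mz^m$. Since $\theta/\varepsilon$ is real and even in $k$, for $m\ge1$ the $c_m$ are real and $c_{-m}=c_m-2\cos(mk_F)/m$. Put $\vartheta_+=\exp\sum_{m\ge1}c_mz^m$ and $\vartheta_-=\vartheta/\vartheta_+$. We claim that
$$F=\tfrac12E\det(1-K),\qquad E=\exp\sum_{m\ge1}mc_mc_{-m},\qquad K=\Pi'\frac{(1-\theta)\vartheta_+}{v\,\vartheta_-}\,\Pi\,\frac{(1+\theta)v\,\vartheta_-}{\vartheta_+}\Pi' .\tag{10}$$

We work in $L^2$ of this circle. That conjugates the matrices in (4) by ${\rm diag}(e^{\delta x/\beta})$ and does not change their determinants. For the moment let $v$ be any function analytic and nonzero on $\mathbb C\setminus\{0\}$. Put
$$X_1=-(1+\theta^{-1})\Pi',\qquad X_2=(\theta^{-1}-1)v^{-1}\Pi v-\theta^{-1}v^{-1}e_0e_0^*v,$$
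and define on $L^2\oplus\mathbb C$ the bordered operator
$$\mathcal B(f,\lambda)=\big((1+X_1+X_2)f+\lambda(1+\theta^{-1})e_0,\ (vf)_0\big).$$
By (4), $-2F=\det[\mathcal B(p\theta\oplus1)]$. The rank-one term in $X_2$ is only a row operation.

Let $\mathcal B_0$ be the same operator with $(1+X_1)(1+X_2)$ in place of $1+X_1+X_2$. The difference $X_1X_2$ is trace class. The operator $\mathcal B_0$ is composed of the two maps
$$f\mapsto\big((1+X_2)f,(vf)_0\big)=(v^{-1}\oplus1)\mathcal Yvf,\qquad (h,\lambda)\mapsto(\Pi h+\lambda e_0)-\vartheta^{-1}z^{-1}(\Pi'h-\lambda e_0).$$
Here $\mathcal Yf=((\Pi'+\vartheta^{-1}\Pi)\Sigma f,\,f_0)$, and $\Sigma$ deletes the coordinate $x=0$ and lowers the positive indices by one. Both maps are inverted by the factorization $\vartheta=\vartheta_+\vartheta_-$. For $\varphi=\Pi'\varphi$, the solution of $\mathcal B_0(f,\lambda)=((1+\theta^{-1})\varphi,0)$ satisfies
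$$h:=(1+X_2)f=-(1+\theta)\vartheta_+^{-1}\Pi'\vartheta_+\varphi,\qquad X_2f=(1-\theta)\vartheta_-^{-1}v^{-1}\Pi\vartheta_-vh .$$
Cyclic permutation inside the determinant, with $\Pi'\vartheta_+\Pi=0$, now gives $\det(\mathcal B_0^{-1}\mathcal B)=\det(1-K)$. Therefore
$$2F=E'\chi(v)\det(1-K),\qquad \chi(v)=\det[\mathcal Y^{-1}(v^{-1}\oplus1)\mathcal Yv],$$
where $E'$ does not depend on $v$ and $\chi$ is multiplicative.

For $v=z^{-m}$, Cramer's rule turns $2F$ into $(-1)^m$ times the $m\times m$ Toeplitz determinant of $\vartheta$. By the strong Szegő theorem that determinant is asymptotic to $e^{mc_0}E$. Since $K\to0$ in trace norm as $m\to\infty$, we get $E'=E$.

For $v=e^\ell$ with $\ell=-b\varepsilon$, multiplicativity gives $\log\chi={\rm Tr}[\ell-\mathcal Y^{-1}(\ell\oplus0)\mathcal Y]$. The deleted coordinate contributes $\ell_0$. The rest is ${\rm Tr}(\ell-Z^{-1}\ell Z)$ with $Z=\vartheta_-\Pi'+\vartheta_+^{-1}\Pi$. Its only nonzero diagonal entries are $\ell_{-1}c_1$ at $x=0$ and $-\ell_1c_{-1}$ at $x=-1$. The total is $-b\Omega+\frac b2(c_1-c_{-1})=0$, which proves (10).

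We now let $\beta\to\infty$ in (10). For $m\ge1$,
$$mc_m=\frac1{2\pi i}\int_{{\rm Im}\,k=-3\delta/\beta}\frac{\beta\sin k}{\sinh\beta\varepsilon}\,e^{-imk}\,dk .$$
Near $\pm k_F$ put $k=\pm k_F+\kappa/\beta\nu$. Then $\beta\sin k\,dk/\sinh\beta\varepsilon$ equals $d\kappa/\sinh\kappa$ up to an error of integral $O(1/\beta)$. Summing residues gives
$$mc_m=\frac{2\cos mk_F}{1+e^{\pi m/\beta\nu}}+O(\beta^{-1}e^{-3\delta m/\beta}).\tag{11}$$
Hence $\log E=-\sum_m m^{-1}\cos^2(mk_F)\,{\rm sech}^2(\pi m/2\beta\nu)+o(1)$. The Mellin transform of ${\rm sech}^2$ is $2^{2-s}(1-2^{2-s})\Gamma(s)\zeta(s-1)$, so that
$$\sum_m m^{-1}{\rm sech}^2(mx)=-\log x-\tfrac73\log2-12\zeta'(-1)+o(1)\qquad(x\to0).$$
Together with $\sum_m m^{-1}\cos2mk_F=-\log2\nu$, this yields
$$E\sim2^{7/6}e^{6\zeta'(-1)}(\pi/\beta)^{1/2}.\tag{12}$$

For $g(t)$, that is for $b=\beta/2+it$, the operator in (10) is
$$K=\Pi'\frac U\varepsilon\,\Pi\,\varepsilon U^\sharp\Pi',\qquad U=z\,\frac{\vartheta_+(z)}{\vartheta_+(1/z)}\,\frac{e^{it\varepsilon}}{\cosh(\beta\varepsilon/2)},$$
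where $U^\sharp$ is the analytic continuation of $\bar U$ from the unit circle. Summing over the site indices turns the Fredholm series into
$$\det(1-K)=\sum_{m\ge0}\frac{(-1)^m}{m!^2}\oint\!\!\oint\Big(\det\frac1{y_i-z_l}\Big)^2\prod_{l=1}^m\frac U\varepsilon(z_l)\,(\varepsilon U^\sharp)(y_l)\,\frac{dz_l\,dy_l}{(2\pi i)^2},\tag{13}$$
with $|z_l|=e^{\delta/\beta}$ and $|y_l|=e^{2\delta/\beta}$.

Fix $\tau=t/\beta$, and near the Fermi points put $z=\exp(\pm ik_F+2\pi\xi/\beta\nu)$, and likewise $y$ with $\eta$. By (11) the ratio $\vartheta_+(z)/\vartheta_+(1/z)$ is bounded on the contours. Up to a constant phase it tends to
$$\exp\Big(2i\int_0^\infty\frac{\sin\mu\kappa}{1+e^{\pi\mu}}\frac{d\mu}\mu\Big)=\frac{\Gamma(\frac12-\xi)\Gamma(1+\xi)}{\Gamma(\frac12+\xi)\Gamma(1-\xi)},\qquad \kappa=-2\pi i\xi .$$
The integrands in (13) decay exponentially in $|\xi|$ and $|\eta|$. Cauchy entries that join different Fermi points are smaller than the others by a factor of order $1/\beta$. Hadamard's inequality and dominated convergence therefore give $\det(1-K)\to\mathcal D(\tau)\mathcal D(-\tau)$. Here $\mathcal D(\tau)$ is the series (13) taken along vertical lines $0<{\rm Re}\,\xi<{\rm Re}\,\eta<\frac12$, with Cauchy entries $1/(\eta_i-\xi_l)$ and weights
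$$\frac{\Gamma(\frac12-\xi)^2\Gamma(\xi)}{\pi\Gamma(1-\xi)}e^{2\pi\tau\xi},\qquad\frac{\Gamma(\frac12+\eta)^2\Gamma(1-\eta)}{\pi\Gamma(\eta)}e^{-2\pi\tau\eta}.$$

For $\tau>0$ close the contours on the poles $\xi=-r$ and $\eta=r'+1$, with integers $r,r'\ge0$. These integers are the Frobenius coordinates of a partition $\lambda$. With $X=-e^{-2\pi\tau}$,
$$\mathcal D(\tau)=\sum_\lambda X^{|\lambda|}\Big[\det\frac1{r_i+r'_l+1}\prod_l\frac{(\frac12)_{r_l}(\frac32)_{r_l'}}{2\,r_l!\,r_l'!}\Big]^2=(1-X)^{-1/4}.$$
The last equality is the Cauchy identity $\sum_\lambda X^{|\lambda|}s_\lambda(1^\gamma)^2=(1-X)^{-\gamma^2}$ at $\gamma=\frac12$ [15]. Since $\mathcal D$ is analytic for $|{\rm Im}\,\tau|<\frac12$, the formula holds for all real $\tau$. Thus
$$g(\beta\tau)\sim\tfrac12E\,(2\cosh\pi\tau)^{-1/2}.\tag{14}$$

To integrate (14) we need a bound uniform in $\beta$. Let $\sigma=1+|t|/\beta$. By (11), $\|\partial_k^mU\|_{L^1}\le C\beta^{m-1}\sigma^m$ on the unit circle for $m\le3$. Hence
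$$|U_x|\le C\beta^{-1}\sigma^3(1+|x|/\beta)^{-3}.$$
The Laurent coefficients of $1/\varepsilon$ outside the unit circle are bounded, so those of $U/\varepsilon$ are at most $C\sigma^3$.

Put $\mathcal H=\Pi'U\Pi$, a compact contraction on $\ell^2$. Since $[\Pi,\varepsilon]=\frac12(e_{-1}e_0^*-e_0e_{-1}^*)$, we have
$$K=\mathcal H\mathcal H^*+f_1h_1^*+f_2h_2^*,$$
where each $f_i$ is one of $\pm\frac12\Pi'(U/\varepsilon)e_x$ and each $h_i$ is one of $\Pi'Ue_x$, with $x\in\{0,-1\}$. The coefficient bounds imply
$$|h_i^*f_l|\le C\sigma^6,\qquad\|\mathcal H^*f_l\|\le C\sigma^6\beta^{1/2},\qquad\|\mathcal H^*h_i\|\le C\beta^{-1/2}.$$
Moreover,
$$\det(1-K)=\det(1-\mathcal H^*\mathcal H)\,\det_{2\times2}\big[\delta_{il}-h_i^*f_l-\langle\mathcal H^*h_i,(1-\mathcal H^*\mathcal H)^{-1}\mathcal H^*f_l\rangle\big].$$
On expanding, the resolvent enters through its exterior powers of order at most two. These cancel at most two eigenvalue factors of the first determinant. Therefore $|\det(1-K)|\le C\sigma^{12}\exp(-{\rm Tr}\,\mathcal H^*\mathcal H)$.

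It remains to bound ${\rm Tr}\,\mathcal H^*\mathcal H=\sum_{x<0}|x||U_x|^2$ from below. For a fixed smooth real function $\phi$,
$$\sum_xx|(\phi U)_x|^2=\int_k\phi^2\,{\rm sech}^2(\beta\varepsilon/2)\,[t\sin k+O(\beta)].$$
With $\phi=1$ this is $O(1)$, so the positive and negative halves of $\sum|x||U_x|^2$ differ by $O(1)$. With $\phi$ supported in $(0,\pi)$ and $\phi(k_F)=1$, its modulus is at least $c|t|/\beta-C$. Multiplication by $\phi$ is bounded on the Sobolev space $H^{1/2}$. It follows that ${\rm Tr}\,\mathcal H^*\mathcal H\ge c|t|/\beta-C$, and so
$$|g(t)|\le C\beta^{-1/2}e^{-c|t|/\beta}.$$
Dominated convergence in (6), with (12), (14) and $\int{\rm sech}^{1/2}(\pi\tau)\,d\tau=\pi^{-1/2}\Gamma(\frac14)/\Gamma(\frac34)$, proves (B).

We turn to (C). Now $n\le\rho=e^{-\beta\Delta}$, which is small. The expansion of $G$ in powers of $n$ cannot be integrated term by term, because its terms grow with $t$. We therefore keep the slowly varying part of $D$ unexpanded. The *spectrum* of a function of $t$ will mean the support of its Fourier transform, with $e^{i\omega t}$ having frequency $\omega$.

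Expand $\log D=\sum_{m\ge1}\Lambda_m$ and $\alpha=\sum_{m\ge1}\alpha_m$ by degree in $n$. We have $\|V\|\le2$, the trace norm of $dV/dt$ equals $2$, and $V$ is entire of exponential type $2$. Hence $|\Lambda_m'|$ and $|\alpha_m|$ are at most $(2\rho)^m$. The spectrum of $\Lambda_m$ lies in $[-2m,2m]$, and that of $\alpha_m$ in
$$I_m=[\Omega-2m+1,\ \Omega+2m-1].$$
Furthermore,
$$|D|\le\exp\big({\rm Re\,Tr}\,nV+\tfrac12{\rm Tr}\,n^2VV^*\big)=e^{-2{\rm Tr}\,n(1-n)Q}\le Ce^{-c\rho|t|/\beta}.\tag{15}$$
The last step is trivial for $|t|\le\beta$. For $|t|\ge\beta$, restrict the integral in (7) to $1\le\beta^{1/2}k\le2$ and $|k-k'|\le c\beta^{1/2}/|t|$.

Let $4\eta_0$ be the distance from $\Omega$ to the nearest odd integer, and put $\eta=\eta_0/(2M+4)$. Choose a Schwartz function $\phi$ with integral one and spectrum in $[-\eta,\eta]$, and put $S=\phi*\log D$. Since $|\Lambda_m-\phi*\Lambda_m|\le C(2\rho)^m$, the function $e^S$ also obeys (15). Expanding $\alpha\exp(\log D-S)$ by degree gives
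$$G=e^S\sum_{m\ge1}Z_m,\qquad|Z_m|\le(C\rho)^m,$$
where $Z_m$ has spectrum in $I_m$. By (15), the terms with $m\ge M+2$ contribute $O(\beta\rho^{M+1})$ to $\int G\,dt$.

Nonresonant terms are equally small. Let $Z$ be bounded, with spectrum in a fixed compact set that avoids $(-\eta_0,\eta_0)$. Split it into its positive- and negative-frequency parts, and shift $t$ by $\pm iy$ with $y=\log(1/\rho)/2\eta$. In this strip $|S'|\le C\rho e^{\eta y}=C\rho^{1/2}$, so $S$ changes by $O(1)$. Each part of $Z$ gains a factor $e^{-\eta_0y}=\rho^{M+2}$. Thus
$$\Big|\int e^SZ\,dt\Big|\le C\beta\rho^{M+1}\sup|Z|.\tag{16}$$
This disposes of all $m<M$, since then $I_m\subset[4\eta_0,\infty)$.

The term $m=M+1$ requires some decay in time. Let $f\in H^1$, and smoothly remove the set $|\sin k|<|t|^{-1/4}$. This costs $C|t|^{-1/8}\|f\|_{H^1}$ in $L^2$. On either remaining arc, one integration by parts bounds the $x$-th coefficient of $e^{-it\varepsilon}f$ by $C|t|^{1/4}\|f\|_{H^1}/(|x|+|t|^{3/4})$ whenever $xt\sin k\ge0$. With $\varsigma=-{\rm sign}(t\sin k)$, this gives the following bound with $|t|^{-1/8}\|f\|_{H^1}$ on the right, and interpolation with the trivial $L^2$ bound yields
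$$\|(p_t-\varsigma)f\|+|\langle f,e^{it\varepsilon}e_0\rangle|\le C|t|^{-1/32}\|f\|_{H^{1/4}}.$$
On $H^{1/4}$ the operators $p$ and $\varsigma$ are bounded, and $n$ has norm at most $C\beta\rho$. In $\alpha_m=\pm\langle n(V^*n)^{m-1}e_0,e^{it\varepsilon}e_0\rangle$, replace $p_t$ by $\varsigma$ one factor at a time. We find $|\alpha_m|\le C\beta^C\rho^m|t|^{-1/32}$ for $m\le M+1$. Every term of $Z_{M+1}$ contains one $\alpha_m$. By (15), $Z_{M+1}$ therefore contributes $O(\beta^C\rho^{M+1/32})$.

For the term $m=M$, take a Schwartz function $\psi$ whose Fourier transform equals one on $[-\eta_0,\eta_0]$ and is supported in $(-2\eta_0,2\eta_0)$. By (16) we may replace $Z_M$ by $\psi*Z_M$. Let $G_M$ be the part of $G$ of degree $M$. The difference $G_M-Z_M$ consists of products of some $Z_m$, $m<M$, with fewer than $M$ factors $\phi*\Lambda_l$. Its spectrum lies above $3\eta_0$, so $\psi*Z_M=\psi*G_M$.

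The Fredholm series of (5) gives
$$G_M=\frac1{M!}\int_k\prod_in(k_i)\;\partial_\lambda\det\big[V(k_i,k_l)+\lambda e^{it\varepsilon(k_i)}\big]_{\lambda=0},\qquad V=-4\Pi_t\Pi'+2(\Pi_t-\Pi).$$
With $z=e^{ik}$ and $z'=e^{ik'}$, the two parts of $V$ have the kernels
$$-4\int_q\frac{y\,z'\,e^{it(\varepsilon(k)-\varepsilon(q))}}{(y-z)(y-z')}\quad(y=e^{iq+0}),\qquad 2\,\frac{e^{it(\varepsilon(k)-\varepsilon(k'))}-1}{1-z/z'}.$$
Give the $k_i$ distinct infinitesimal imaginary parts, smaller than that of $q$, and expand the determinant. Each term is then a compactly supported distribution paired with an exponential $e^{it\omega}$, times a polynomial in $t$ from the diagonal entries.

If a term uses the second kernel, then either one row has zero frequency or two energies cancel. Its frequency is a sum of $m$ energies minus $m-1$ energies with $m<M$. It lies in $I_m$, and $\psi$ removes the term. For the remaining terms, Andréief's identity and the Cauchy determinant give
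$$\frac1{M!\,(M-1)!}\int_{k,q}\prod_in(k_i)\,\mathcal F\,e^{it\omega},$$
with $\mathcal F$ and $\omega$ as in (C).

Where $|\omega|<4\eta_0$ no $k_i$ equals a $q_l$, since otherwise $\omega\in I_{M-1}$. There $\mathcal F$ is smooth. There $\omega$ also has no critical points, because its critical values differ from $\Omega$ by odd integers. So the Fourier transform of $\psi*G_M$ is smooth, and each of its derivatives is $O(\beta^C\rho^M)$. Since $|e^S-1|\le C\rho(1+|t|)$, replacing $e^S$ by $1$ costs $O(\beta^C\rho^{M+1})$. Collecting the estimates,
$$\mathcal R=\frac\pi{M!\,(M-1)!}\int_{k,q}\prod_in(k_i)\,\mathcal F\,\delta(\omega)+O(\beta^C\rho^{M+1/32}).$$

Finally, $n=e^{-\beta\varepsilon}(1+O(\rho))$, and the integral is dominated by $k_i=O(\beta^{-1/2})$. Laplace's method, with Mehta's integral
$$\int\prod_{i<l}(k_i-k_l)^2\,e^{-\beta\sum k_i^2/2}\,d^Mk=(2\pi)^{M/2}\beta^{-M^2/2}\prod_{l=1}^Ml!,$$
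gives the constant $A_M$. It is finite and positive because $2(M-2)<\Delta<2(M-1)$: the surface $\sum_l(1-\cos q_l)=\Delta$ is smooth, nonempty and avoids $q_l=0$. The error term is thus exponentially smaller than the main term, and (C) follows.

We close with PrCl$_3$, modelled as in Ref. [3] by $\Omega=0$ and $|J|/k_B=2.85$ K. By (A) the high-temperature series converges for all $T>|J|/\pi k_B\approx0.91$ K, which covers the plateau found there. Equations (1) and (2) give
$$\frac{T_2(T)}{T_2(\infty)}=1+\frac{0.1446\ {\rm K}^2}{T^2}+O(T^{-4})\quad(T\to\infty),\qquad\frac{T_2(T)}{T_2(\infty)}\sim\Big(\frac T{0.687\ {\rm K}}\Big)^{1/2}\quad(T\to0).$$
The plateau is approached from above, and the rate attains its minimum at a finite temperature. This corrects the description of $T_2$ as an increasing function [3] and proves the non-monotonicity seen numerically in Ref. [12].

The low-temperature asymptote meets the plateau near $0.69$ K. At the experimental crossover of about $6$ K quoted in Ref. [3], the leading correction is only $0.4\%$ and has the opposite sign to the observed trend. This supports the view that the isotropic $XY$ chain alone does not account for the measured dynamics. We have not determined the position of the maximum of $T_2$, or whether it is unique. The low-temperature behaviour at the threshold fields $\Omega=|J|,3|J|,5|J|,\dots$ also remains open.
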